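\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\begin{document}

\title{An infinite homotopy stable class from a reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K40, 57R65}

\begin{abstract}
We give a short proof of a theorem of Conway, Crowley and Powell: infinitely many topological $4$-manifolds with fundamental group $\Z$, boundary $L(2q,1)\#(S^1\times S^2)$ and equivariant intersection form $(2q)$ are stably homeomorphic but pairwise not homotopy equivalent as pairs. The examples arise by splitting $S^2\times S^2$ off a single manifold in infinitely many ways, which are permuted by one explicit reflection. The proof works for all odd $q\geq 3$ and shows that one stabilisation is enough.
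\end{abstract}
\maketitle

\section{Introduction}

Manifolds in this note are topological, connected and oriented, and apart from covering spaces they are compact. Write $M\cong_{\st}N$, and call the $4$-manifolds $M$ and $N$ \emph{stably homeomorphic}, if they become homeomorphic after taking the connected sum of each with the same number of copies of $S^2\times S^2$. Let $\lambda_M$ denote the equivariant intersection form of $M$. How much homotopy theory is left undetermined by the stable homeomorphism type and this form is measured by the set
\[
\mathcal{S}^{\st}_{h,\lambda}(M):=\{N \mid N\cong_{\st}M,\ \lambda_N\cong\lambda_M\}/\text{homotopy equivalence of pairs}.
\]

Kreck and Schafer~\cite{KS} showed that this set can have more than one element. Boyer's work on simply-connected manifolds with boundary~\cite{Boyer} leads to arbitrarily large finite examples. The first infinite examples are due to Conway, Crowley and Powell~\cite[Theorem~1.1]{CCP}. They have fundamental group $\Z$ and realise the form
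\[
\lambda_{2q}\colon \Lambda\times\Lambda\to\Lambda;\quad (v,w)\mapsto 2q\,v\ol{w},\qquad\text{where }\Lambda:=\Z[t^{\pm1}]
\]
and $q$ is an odd prime. We reprove their theorem in the following slightly stronger form.

\begin{theorem}\label{thm:main}
Let $q\geq3$ be odd. There are $4$-manifolds $M_0,M_1,M_2,\dots$, each with fundamental group $\Z$, boundary $L(2q,1)\#(S^1\times S^2)$ and equivariant intersection form isometric to $\lambda_{2q}$, such that
\begin{enumerate}
\item $M_n\#(S^2\times S^2)\cong M_0\#(S^2\times S^2)$ for every $n$;
\item for $n\neq k$, no homotopy equivalence $M_n\to M_k$ takes $\partial M_n$ into $\partial M_k$.
\end{enumerate}
In particular, $|\mathcal{S}^{\st}_{h,\lambda_{2q}}(M_n)|=\infty$ for every $n$.
\end{theorem}

In (2) the homotopy equivalence is not required to respect orientations or the identifications of the fundamental groups with $\Z$.

\begin{remark}
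Infinite homotopy stable classes of closed smooth manifolds were found in dimensions $4k\geq8$ by Conway, Crowley, Powell and Sixt~\cite{CCPS}, and recently in dimension $4$ by Hofmann and Nicholson~\cite{HN}. The latter examples have fundamental group $(\Z/4)^4*\Z$ and are told apart by $\pi_2$, so their equivariant intersection forms are not isometric. Neither result gives Theorem~\ref{thm:main}.
\end{remark}

The proof in~\cite{CCP} obtains the manifolds from the realisation theorem of Conway, Piccirillo and Powell~\cite{CPP}. It shows that they are stably homeomorphic using Kreck's modified surgery~\cite{Kreck}, with quadratic refinements of the Blanchfield form to control spin structures. It then distinguishes them by computing an orbit set of isometries of the Blanchfield form. We need none of these tools. We begin with the common stabilisation and remove $S^2\times S^2$ from it in different ways, so that the boundary and the stable homeomorphism type are correct by construction. The only deep input is Freedman's theorem that a hyperbolic plane in $\pi_2$ comes from an $S^2\times S^2$ summand (Theorem~\ref{thm:split}). This is a basic consequence of the disc embedding theorem, on which~\cite{CPP} also relies.

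The argument has two steps, and we fix some notation in order to state them. Let
\[
Y:=L(2q,1)\#(S^1\times S^2),\qquad \pi_1(Y)=\Z/2q*\Z,
\]
and let $\varphi\colon\pi_1(Y)\to\langle t\rangle$ kill the first factor and map the second isomorphically. The associated cover $Y^\infty$ is $\R\times S^2$ with a copy of $L(2q,1)$ connect summed at each integer. Let $\gamma$ be a fibre of the circle bundle $L(2q,1)\to S^2$, which generates $\Z/2q$. Fix a lift $\wt\gamma$ to $Y^\infty$ and write $m$ for its homology class. Then
\begin{equation}\label{eq:alexander}
H_1(Y;\Lambda)=H_1(Y^\infty)\text{ is a free $(\Lambda/2q)$-module with basis } m.
\end{equation}
Finally, choose $\varepsilon=\pm1$ with $q\equiv\varepsilon \pmod 4$, and for $n\geq0$ set
\[
u_n(t):=1+\varepsilon q(t^n-1)\in\Lambda.
\]

The first step is the construction. Here $j$ and $\partial$ are the maps in the exact sequence
\[
H_2(M_n;\Lambda)\xrightarrow{\ j\ }H_2(M_n,Y;\Lambda)\xrightarrow{\ \partial\ }H_1(Y;\Lambda).
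\]

\begin{proposition}\label{prop:construction}
There are $4$-manifolds $M_n$, for $n\geq0$, with $\partial M_n=Y$ and $\pi_1(M_n)=\langle t\rangle$, such that the inclusion of $Y$ induces $\varphi$ and the following hold.
\begin{enumerate}[\upshape(i)]
\item $M_n\#(S^2\times S^2)\cong M_0\#(S^2\times S^2)$.
\item $H_2(M_n;\Lambda)$ is free on a single class $x_n$, and $\lambda_{M_n}(x_n,x_n)=2q$.
\item $H_2(M_n,Y;\Lambda)$ is torsion-free and contains a class $d_n$ with
\[
2q\,d_n=j(x_n)\qquad\text{and}\qquad\partial d_n=u_n m.
\]
\end{enumerate}
\end{proposition}

The second step shows that the pair $(M_n,Y)$ remembers $u_n$ modulo $2q$, up to monomial factors and the involution $t\mapsto t^{-1}$.

\begin{proposition}\label{prop:invariance}
If a homotopy equivalence $M_n\to M_k$ takes $Y$ into $Y$, then there are $a,c\in\Z$ and $\sigma\in\{\pm1\}$ with
\begin{equation}\label{eq:congruence}
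c\,u_n(t^\sigma)\equiv\pm t^a u_k(t)\pmod{2q}.
\end{equation}
\end{proposition}

The theorem follows at once from these two statements.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:construction} gives everything except (2). Suppose that a homotopy equivalence $M_n\to M_k$ takes $Y$ into $Y$, so that~\eqref{eq:congruence} holds. Since $q$ is odd,
\[
u_n\equiv1\pmod q\qquad\text{and}\qquad u_n\equiv t^n\pmod 2.
\]
Modulo $q$, the congruence~\eqref{eq:congruence} reads $c\equiv\pm t^a$. As $q>1$, this forces $a=0$. Modulo $2$ it then reads $c\,t^{\sigma n}\equiv t^k$, so $\sigma n=k$. Both $n$ and $k$ are nonnegative, hence $n=k$.
\end{proof}

\begin{remark}
Several ingredients come from earlier work. The manifold $M_0$ is the one used in~\cite{CCP}. Modulo $2q$, the polynomial $u_n$ is $-t^n$ times the unit $(q-1)t^{-n}+q$ of~\cite[Section~6]{CCP}, and the use of torsion in a free product in Lemma~\ref{lem:monomial} is taken from the same section. The class $\partial d_n$ is a rank one version of the automorphism invariant of~\cite{Boyer,CPP}. Stabilising and then destabilising in a different way is the principle behind Wall realisation~\cite[Theorem~6.5]{Wall} and its extension in~\cite{CCPS}. For integer lattices, it is classical to lift automorphisms of the discriminant form to isometries after adding hyperbolic planes~\cite{Nikulin}. What is added here is the explicit isometry over $\Lambda$ in Lemma~\ref{lem:reflection}, which makes the general theory unnecessary. We do not reprove the classification statements in~\cite{CCP} that accompany their main theorem.
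\end{remark}

\subsection*{Organisation}
Section~\ref{sec:reflection} contains the one algebraic calculation that we need. Propositions~\ref{prop:construction} and~\ref{prop:invariance} are proved in Sections~\ref{sec:manifolds} and~\ref{sec:invariance} respectively.

\subsection*{Conventions}
The integer $q\geq3$ is odd and fixed. For a $4$-manifold $N$ with $\pi_1(N)=\langle t\rangle$, homology with $\Lambda$ coefficients means the integral homology of the universal cover $\wt N$, of its boundary, or of the pair. In particular $H_2(N;\Lambda)=\pi_2(N)$. Hermitian forms are linear in the first variable and conjugate linear in the second, with $\ol{t}=t^{-1}$. Recall that the units of $\Lambda$ are the elements $\pm t^i$.

\section{A reflection of the stabilised form}\label{sec:reflection}

Let $H$ be the free $\Lambda$-module with basis $x,e,f$, equipped with the Hermitian form
\[
\lambda=(2q)\oplus\begin{pmatrix}0&1\\1&0\end{pmatrix}.
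\]
The key observation is that $(H,\lambda)$ has a second orthogonal summand of rank one, spanned by a vector of square $\pm2$. Multiplying that summand by $t$ is a unitary reflection, and its powers are the isometries we want.

\begin{lemma}\label{lem:reflection}
For each $n\geq0$ there are an isometry $g_n$ of $(H,\lambda)$ and an element $y_n\in H$ such that
\[
g_n(x)=u_nx+2q\,y_n.
\]
\end{lemma}

\begin{proof}
Define the integer $b$ by $q+4b=\varepsilon$, and put $r:=x+2e+2bf$. Then
\[
\lambda(x,r)=2q,\qquad\lambda(e,r)=2b,\qquad\lambda(f,r)=2,\qquad\lambda(r,r)=2q+8b=2\varepsilon.
\]
So $\lambda(r,r)$ divides $\lambda(v,r)$ for every $v\in H$, and therefore $H=\Lambda r\oplus r^\perp$. The component of $v$ in $\Lambda r$ is $\frac{\lambda(v,r)}{2\varepsilon}\,r$, which for $v=x$ equals $\varepsilon q\,r$.

Let $g_n$ be multiplication by $t^n$ on $\Lambda r$ and the identity on $r^\perp$. This is an isometry because $t\ol{t}=1$. We have
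\[
g_n(x)=x+\varepsilon q(t^n-1)r=u_nx+2q\,\varepsilon(t^n-1)(e+bf),
\]
so we take $y_n:=\varepsilon(t^n-1)(e+bf)$.
\end{proof}

\section{From isometries to 4-manifolds}\label{sec:manifolds}

In this section we realise $(H,\lambda)$ by a $4$-manifold $W$, split off the image under $g_n$ of the standard hyperbolic plane, and prove Proposition~\ref{prop:construction}. The splitting is provided by the hyperbolic embedding theorem of Freedman~\cite{Freedman} and Freedman--Quinn~\cite{FQ}. We use the following special case of the statement in~\cite[Theorem~2.3]{PRT}.

\begin{theorem}\label{thm:split}
Let $W$ be an oriented $4$-manifold, possibly with boundary, with $\pi_1(W)\cong\Z$. Suppose that $v,w\in\pi_2(W)$ satisfy $\lambda_W(v,v)=\lambda_W(w,w)=0$ and $\lambda_W(v,w)=1$. Then there are a $4$-manifold $M$ and a homeomorphism $W\cong M\#(S^2\times S^2)$ that sends $v$ and $w$ to the classes of the two factors of $S^2\times S^2$.
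\end{theorem}

The cited statement holds for all good groups, of which $\Z$ is one. It also asks that the reduced self-intersection numbers $\wt\mu(v),\wt\mu(w)\in\Lambda/\langle 1,\,t^i-t^{-i}\rangle_{\Z}$ vanish. This is automatic here, because for $i>0$ the coefficient of $t^i$ in $\wt\mu(v)$ equals the coefficient of $t^i$ in $\lambda_W(v,v)$, and likewise for $w$.

\begin{construction}\label{cons:W}
Let $X$ be the $D^2$-bundle over $S^2$ with Euler number $2q$, so that $\partial X=L(2q,1)$. Define
\[
M_0:=X\,\natural\,(S^1\times D^3)\qquad\text{and}\qquad W:=M_0\#(S^2\times S^2).
\]
Then $\partial W=Y$, $\pi_1(W)=\langle t\rangle$, and the inclusion of $Y$ induces $\varphi$. The universal cover $\wt W$ is obtained from $\R\times D^3$ by boundary connected sum with a copy of $X\#(S^2\times S^2)$ at each integer. In the copy containing $\wt\gamma$, let $x$ be the class of the zero section, let $e$ and $f$ be the classes of the factors of $S^2\times S^2$, and let $d$ be the class of the fibre disc bounded by $\wt\gamma$. Orient these so that $x\cdot d=e\cdot f=1$.

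The group $H_2(X,\partial X)$ is infinite cyclic on the fibre disc, and the zero section represents $2q$ times this generator. The Mayer--Vietoris sequence therefore gives
\begin{gather*}
(H_2(W;\Lambda),\lambda_W)=(H,\lambda),\qquad H_2(W,Y;\Lambda)\text{ is free on } d,\ j(e),\ j(f),\\
j(x)=2q\,d,\qquad\partial d=m.
\end{gather*}

Since $g_n$ is an isometry, Theorem~\ref{thm:split} applies to $v=g_n(e)$ and $w=g_n(f)$. It yields a $4$-manifold $M_n$ and an identification
\begin{equation}\label{eq:split}
W=M_n\#(S^2\times S^2)
\end{equation}
in which the two factors represent $g_n(e)$ and $g_n(f)$. We give $M_n$ the orientation induced by $W$. As $g_0$ is the identity, for $n=0$ we keep the decomposition that defines $W$.
\end{construction}

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
The connected sum~\eqref{eq:split} takes place in the interior, and $S^2\times S^2$ is simply connected. So $\partial M_n=Y$, $\pi_1(M_n)=\langle t\rangle$, and the inclusion of $Y$ induces $\varphi$. Item (i) is~\eqref{eq:split} itself.

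Let $P_n\subseteq H$ be the hyperbolic plane spanned by $g_n(e)$ and $g_n(f)$. The connected sum gives decompositions
\[
H_2(W;\Lambda)=H_2(M_n;\Lambda)\oplus P_n,\qquad H_2(W,Y;\Lambda)=H_2(M_n,Y;\Lambda)\oplus j(P_n).
\]
The first is orthogonal, and the maps $j$, $\partial$ and the intersection form of $M_n$ are the restrictions of those of $W$. Thus $H_2(M_n;\Lambda)=P_n^\perp=g_n(\Lambda x)$, and (ii) holds with $x_n:=g_n(x)$.

For (iii), put $d_n:=u_nd+j(y_n)\in H_2(W,Y;\Lambda)$. By Lemma~\ref{lem:reflection},
\[
2q\,d_n=j(u_nx+2q\,y_n)=j(x_n)\in H_2(M_n,Y;\Lambda).
\]
Both summands of the free module $H_2(W,Y;\Lambda)$ are torsion-free. The component of $d_n$ in $j(P_n)$ is killed by $2q$, so it vanishes and $d_n\in H_2(M_n,Y;\Lambda)$. Finally $\partial d_n=u_nm$, because $\partial\circ j=0$.
\end{proof}

\section{Homotopy equivalences and the boundary}\label{sec:invariance}

It remains to prove Proposition~\ref{prop:invariance}. We first show that a self-map of $Y$ can change $m$ only by a monomial, and then compare the classes $\partial d_n$.

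\begin{lemma}\label{lem:monomial}
Let $h\colon Y\to Y$ be a map that is covered by a map $\wt h\colon Y^\infty\to Y^\infty$. Then $\wt h_*(m)=c\,t^l m$ for some $c,l\in\Z$.
\end{lemma}

\begin{proof}
The loop $h\circ\gamma$ determines a conjugacy class of elements of finite order in $\Z/2q*\Z$. Every element of finite order in a free product is conjugate into one of the factors~\cite[Chapter~IV, \S1]{LS}. Hence $h\circ\gamma$ is freely homotopic to $\gamma^c$ for some $c\in\Z$. Lift this homotopy to $Y^\infty$, starting at $\wt h\circ\wt\gamma$. It ends at a lift of $\gamma^c$, and every such lift represents $c\,t^lm$ for some $l$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:invariance}]
Let $h\colon M_n\to M_k$ be a homotopy equivalence with $h(Y)\subseteq Y$. On fundamental groups it sends $t$ to $t^\sigma$ for some $\sigma=\pm1$. Choose a lift $\wt h$ to the universal covers. The induced maps on homology commute with $j$ and $\partial$, and they satisfy $\wt h_*(p(t)v)=p(t^\sigma)\wt h_*(v)$ for $p\in\Lambda$.

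Since $h$ is a homotopy equivalence, $\wt h_*(x_n)$ generates $H_2(M_k;\Lambda)=\Lambda x_k$. So $\wt h_*(x_n)=\pm t^ix_k$ for some $i\in\Z$. Applying $j$ gives $2q\,\wt h_*(d_n)=\pm 2q\,t^id_k$. As $H_2(M_k,Y;\Lambda)$ is torsion-free, $\wt h_*(d_n)=\pm t^id_k$. Applying $\partial$ now gives
\[
u_n(t^\sigma)\,\wt h_*(m)=\pm t^iu_k(t)\,m.
\]
By Lemma~\ref{lem:monomial}, the left hand side equals $c\,t^lu_n(t^\sigma)\,m$ for some $c,l\in\Z$. In view of~\eqref{eq:alexander}, this is the congruence~\eqref{eq:congruence} with $a=i-l$.
\end{proof}

\end{document}
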